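\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Global Lorentz estimates for parabolic equations]
{A short proof of global Lorentz estimates\\[0.5ex] for nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K55, 35B65; Secondary 46E30, 26D10}
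\keywords{Nonlinear parabolic equations, Lorentz spaces, capacity density, Hardy inequality, nonlinear interpolation}

\begin{document}

\begin{abstract}
We study the Cauchy--Dirichlet problem for
$$
u_t-\dive a(x,t,Du)=f \quad\text{in } \Om\times(-T,0),
$$
where $a$ is strongly monotone and grows linearly, and the complement of $\Om$ satisfies a capacity density condition. We give a short proof of the global Lorentz estimates for $Du$ and $u$ due to Baroni, Di Castro and Palatucci, in the whole range of exponents. The solution is compared, on the entire cylinder, with solutions having truncated data. The boundary matters only at the duality exponent, where it is handled by one weighted test function for the heat equation. We use neither good-$\lambda$ inequalities, nor Gehring's lemma, nor the self-improvement of the capacity condition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
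{\small\tableofcontents}

\section{Introduction}\label{sec_intro}

This paper gives a short proof of the Lorentz estimates, up to the boundary, for the problem
\begin{equation}\label{problem}
\begin{cases}
u_t-\dive a(x,t,Du)=f & \text{in } \Om_T=\Om\times(-T,0),\\
u=0 & \text{on } \partial_{\rm par}\Om_T.
\end{cases}
\end{equation}
Throughout, $\Om\subset\R^n$ is open and bounded, $n\geq2$, $T>0$, and $a$ is a Carath\'eodory vector field such that
\begin{equation}\label{structure}
\langle a(x,t,z_1)-a(x,t,z_2),z_1-z_2\rangle\geq\nu|z_1-z_2|^2,
\qquad |a(x,t,z)|\leq L|z|
\end{equation}
for all values of the arguments, with $0<\nu\leq1\leq L$. We write
$$
N:=n+2,\qquad p_*:=\frac{Np}{N+p},\quad\text{that is,}\quad \frac1{p_*}=\frac1p+\frac1N .
$$
Thus $2_*=2N/(N+2)$ is the duality exponent: data in $L^{2_*}(\Om_T)$ produce solutions of finite energy.

\begin{rem}\label{rem_sola}
For $f\in L^1(\Om_T)$, ``the solution'' of \eqref{problem} has the same meaning as in \cite{BDP13}. It is the limit in $L^1(-T,0;W^{1,1}_0(\Om))$ of the energy solutions with bounded data $f_k\to f$ in $L^1(\Om_T)$, known as the SOLA. The limit exists and is independent of the sequence \cite{BG89,Dal96}; both facts also follow from Lemma~\ref{lem_comparison} below.
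\end{rem}

For $f\in L^\gamma(\Om_T)$ with $1<\gamma<2_*$, the optimal Lebesgue exponent $N\gamma/(N-\gamma)$ of $Du$ was found by Boccardo, Dall'Aglio, Gallou\"et and Orsina \cite{BDGO97}. Mingione \cite{Min10} introduced a maximal function method that gives local Lorentz estimates for elliptic equations. It was carried over to parabolic equations by Baroni and Habermann \cite{BH12}, and up to the boundary, in the elliptic case, by Phuc \cite{Phu14}. The global parabolic result is due to Baroni, Di Castro and Palatucci \cite[Theorem 1.2]{BDP13}. It is the first assertion of the following theorem; thickness is recalled in Definition~\ref{def_thick}.

\begin{thm}\label{thm_du}
Assume \eqref{structure}, and let $\R^n\setminus\Om$ be thick with constants $c_0$ and $\rho_0$. If $f\in L(\gamma,q)(\Om_T)$, where
$$
1<\gamma\leq\frac{2N}{N+2}\qquad\text{and}\qquad 0<q\leq\infty,
$$
then the solution $u$ of \eqref{problem} satisfies
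\begin{equation}\label{est_du}
\|Du\|_{L\left(\frac{N\gamma}{N-\gamma},q\right)(\Om_T)}\leq c\,\|f\|_{L(\gamma,q)(\Om_T)},
\end{equation}
with $c$ depending only on $n,\nu,L,\gamma,q,c_0$ and $\diam(\Om)/\rho_0$.

If $\gamma<2N/(N+2)$, then \eqref{est_du} holds in every bounded open set, with $c=c(n,\nu,\gamma,q)$.
\end{thm}

\begin{rem}
The proof in \cite{BDP13} begins with Lewis's theorem \cite{Lew88} that thickness improves itself. From this it derives reverse H\"older inequalities at the boundary and applies Gehring's lemma, in the manner of \cite{KK94,Par09}. It then combines interior higher integrability, interior and boundary comparison estimates, a Krylov--Safonov covering lemma, a good-$\lambda$ inequality and bounds for fractional maximal operators. The later and more general estimates of Nguyen \cite{Ngu23} also rest on the maximal function method.

None of these steps occurs below. Besides the basic theory of energy solutions and the inequalities of Poincar\'e and Sobolev, we quote the Riesz--Thorin theorem and the classical $L^p$ bounds for heat potentials in the whole space, and these two only for $\gamma=2_*$. On the other hand, our argument is global, and does not provide the localized or Morrey-type variants that the maximal function method can reach.
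\end{rem}

Our proof rests on two properties of the nonlinear map $f\mapsto Du$:
\begin{align}
\|Du_1-Du_2\|_{L\left(\frac N{N-1},\infty\right)(\Om_T)}&\leq c\,\|f_1-f_2\|_{L^1(\Om_T)},\label{low}\\
\|Du\|_{L^p(\Om_T)}&\leq c\,\|f\|_{L^{p_*}(\Om_T)}.\label{high}
\end{align}
Since \eqref{low} controls differences, one can cut $f$ at a variable height, as in the proof of the Marcinkiewicz theorem, and obtain \eqref{est_du} for $1<\gamma<p_*$. This is Tartar's nonlinear interpolation \cite{Tar72}, which was applied to Lorentz gradient estimates for elliptic equations in \cite{AFF22}. A related scheme, with one comparison function for each level, is used in \cite{DKM26} for local second order estimates. Inequality \eqref{low} comes from the truncation method of \cite{BG89,BBG95}, and \eqref{high} with $p=2$ is the energy estimate. This settles the case $\gamma<2_*$.

The real difficulty is the endpoint $\gamma=2_*$, for which we need \eqref{high} with some $p>2$. Meyers's perturbation argument \cite{Mey63} (see also \cite{Gro89}) reduces this to the heat equation. For a solution $v$ of the latter, a mean value formula reduces it further to an $L^p$ bound for $v/d$, where $d$ is the distance to the boundary. To get that bound we put $p=2+\beta$ and test with $|v/d|^\beta v$. Differentiating the weight costs a factor $\beta$, while a weighted Hardy inequality loses only a factor $\beta^{-1/2}$. So the error is absorbed when $\beta$ is small.

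The Hardy inequality, and this way of playing powers of $\beta$ against each other, come from Wannebo \cite{Wan90}. Bounding a weighted norm of $v$ first and its derivatives afterwards is Krylov's scheme \cite{Kry99}. Kim \cite{Kim14} and Seo \cite{Seo23} developed it into a weighted Sobolev theory on domains with a Hardy inequality, and \cite{Seo23} contains $W^{1,p}$ estimates for $p$ near $2$ under the capacity density condition. These are the closest precedents of our Lemma~\ref{lem_heat}. What is new here is the reduction of Theorem~\ref{thm_du} to that lemma, and a direct proof of the lemma, with the critical norm $\|f\|_{L^{p_*}}$, that needs no weighted Sobolev theory.

The same splitting of $f$ yields the estimate for $u$ in \cite[Theorem 1.4]{BDP13}, with no condition on the boundary.

\begin{thm}\label{thm_u}
Assume \eqref{structure}, and let $\Om$ be any bounded open set. If $f\in L(\gamma,q)(\Om_T)$, where
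$$
1<\gamma<\frac N2\qquad\text{and}\qquad 0<q\leq\infty,
$$
then the solution $u$ of \eqref{problem} satisfies
$$
\|u\|_{L\left(\frac{N\gamma}{N-2\gamma},q\right)(\Om_T)}\leq c(n,\nu,\gamma,q)\,\|f\|_{L(\gamma,q)(\Om_T)}.
$$
\end{thm}

Section~\ref{sec_prelim} states the classical facts we use and proves the Hardy inequality. Section~\ref{sec_higher} proves \eqref{high} for some $p>2$, and then \eqref{low}. Section~\ref{sec_proofs} deduces the two theorems.

\section{Preliminaries}\label{sec_prelim}

The letter $c$ stands for a constant, at least $1$, whose value may change at each occurrence; $c_1,c_2,c_3\geq 1$ keep their values. No constant depends on $T$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om_T)$, and
$$
d(x):=\dist(x,\partial\Om),\qquad \qq_r(x,t):=B_r(x)\times(t-r^2,t).
$$

\subsection{Energy solutions}

For $w\in L^\infty(-T,0;L^2(\Om))\cap L^2(-T,0;W^{1,2}_0(\Om))$, the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DiB93} reads
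\begin{equation}\label{sobolev}
\|w\|_{2N/n}^2\leq c(n)\,\En(w),\qquad
\En(w):=\sup_{-T<t<0}\int_\Om w(x,t)^2\dx+\|Dw\|_2^2 .
\end{equation}

If $f\in L^2(\Om_T)$, monotone operator theory \cite[Chapter 2]{Lio69} gives a unique \emph{energy solution} of \eqref{problem}, that is, a weak solution
$$
u\in C^0([-T,0];L^2(\Om))\cap L^2(-T,0;W^{1,2}_0(\Om))
$$
with $u_t\in L^2(-T,0;W^{-1,2}(\Om))$ and $u(\cdot,-T)=0$. The same is true of
\begin{equation}\label{heat}
\begin{cases}
v_t-\Delta v=f+\dive F&\text{in }\Om_T,\\
v=0&\text{on }\partial_{\rm par}\Om_T,
\end{cases}
\end{equation}
when $f$ and $F$ are square integrable. To \emph{test} an equation means to pair it with a function over $\Om\times(-T,\tau)$, for every $\tau\in(-T,0)$, and to use the chain rule
$$
\int_{-T}^\tau\langle u_t,\phi(u)\,\omega\rangle\dt=\int_\Om\Phi(u(x,\tau))\,\omega(x)\dx,
\qquad \Phi(s):=\int_0^s\phi .
$$
Here $\omega$ is a Lipschitz function of $x$, and $\phi$ is Lipschitz and piecewise $C^1$ with $\phi(0)=0$. If $f$ is bounded, the weak maximum principle gives $|u|\leq T\|f\|_\infty$, so that $\phi(s)=|s|^\beta s$ is allowed for all $\beta\geq0$.

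The conjugate exponent of $2N/n$ is $2_*$. Testing \eqref{problem} with $u$ and using \eqref{sobolev}, we find $\En(u)\leq c\|f\|_{2_*}\En(u)^{1/2}$, whence
\begin{equation}\label{energy}
\|Du\|_2\leq c(n,\nu)\,\|f\|_{2_*}.
\end{equation}

\subsection{Lorentz spaces}

For a measurable map $g$ on $\Om_T$, $1\leq\gamma<\infty$ and $0<q<\infty$, set
\begin{align*}
\|g\|_{L(\gamma,q)(\Om_T)}^q&:=q\int_0^\infty\big(\lambda\,|\{|g|>\lambda\}|^{1/\gamma}\big)^q\,\frac{{\rm d}\lambda}\lambda,\\
\|g\|_{L(\gamma,\infty)(\Om_T)}&:=\sup_{\lambda>0}\lambda\,|\{|g|>\lambda\}|^{1/\gamma}.
\end{align*}
Fatou's lemma shows that these quantities are lower semicontinuous under a.e.\ convergence. The decreasing rearrangement $g^*(s):=\inf\{\lambda\geq0:|\{|g|>\lambda\}|\leq s\}$ satisfies
\begin{equation}\label{rearr}
(g_1+g_2)^*(2s)\leq g_1^*(s)+g_2^*(s),\qquad g^*(s)\leq s^{-1/p}\|g\|_p .
\end{equation}
The Lorentz quasinorm is a constant multiple of the $L^q({\rm d}s/s)$ quasinorm of $s^{1/\gamma}g^*(s)$; see \cite[Section 1.4]{Gra14}. Since $g^*$ is monotone, it follows that
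\begin{equation}\label{dyadic}
\|g\|_{L(\gamma,q)(\Om_T)}\simeq\big\|\big(2^{j/\gamma}g^*(2^j)\big)_{j\in\Z}\big\|_{\ell^q},\qquad 0<q\leq\infty,
\end{equation}
with constants depending on $\gamma$ and $q$.

\subsection{Heat potentials}

Let $\Gamma$ be the heat kernel on $\R^{n+1}$, equal to zero for $t\leq0$. If $f,F$ are smooth with compact support and $2\leq p<\infty$, then $h:=\Gamma*(f+\dive F)$ satisfies
\begin{equation}\label{potential}
\|Dh\|_{L^p(\R^{n+1})}\leq c(n,p)\big(\|f\|_{L^{p_*}(\R^{n+1})}+\|F\|_{L^p(\R^{n+1})}\big).
\end{equation}
The bound in $f$ is the weak Young inequality \cite[Section 1.4]{Gra14}, because $|D\Gamma|\leq c(|x|+|t|^{1/2})^{1-N}$ lies in weak $L^{N/(N-1)}$. The bound in $F$ is the $L^p$ estimate for second space derivatives of heat potentials \cite[Chapter IV, \S3]{LSU68}.

We also need a smooth form of the mean value property. There is $K\in C_0^\infty(\R^{n+1})$, supported in $B_1\times[0,1)$, such that
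\begin{equation}\label{mean}
H(x,t)=(K_r*H)(x,t),\qquad K_r(y,s):=r^{-N}K(y/r,s/r^2),
\end{equation}
whenever $H_t=\Delta H$ in a neighborhood of $\overline{\qq_r(x,t)}$. Indeed, take $\chi\in C_0^\infty(B_1\times(-1,1))$ equal to $1$ near the origin, and put $K:=(\partial_t-\Delta)((1-\chi)\Gamma)$. Then $(\partial_t-\Delta)(\chi\Gamma)$ is the Dirac mass minus $K$, so $H-K*H=(\chi\Gamma)*(H_t-\Delta H)=0$ at $(x,t)$. This is the case $r=1$, and the others follow by scaling.

\subsection{Thick complements and a Hardy inequality}

For a compact subset $E$ of a ball $B$, let ${\rm cap}_2(E,B)$ be the infimum of $\int_B|D\varphi|^2\dx$ over the nonnegative $\varphi\in C_0^\infty(B)$ with $\varphi\geq1$ on $E$. By scaling, ${\rm cap}_2(\overline{B_\rho},B_{2\rho})$ is a positive dimensional multiple of $\rho^{n-2}$.

\begin{defn}\label{def_thick}
The set $\R^n\setminus\Om$ is \emph{thick} with constants $c_0,\rho_0>0$ if
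$$
{\rm cap}_2\big(\overline{B_\rho(y)}\setminus\Om,B_{2\rho}(y)\big)\geq c_0\,{\rm cap}_2\big(\overline{B_\rho(y)},B_{2\rho}(y)\big)
$$
whenever $y\notin\Om$ and $0<\rho<\rho_0$.
\end{defn}

Thickness enters only through the next lemma, which follows Wannebo \cite{Wan90}. What matters is the dependence on $\beta$.

\begin{lemma}\label{lem_hardy}
Let $\R^n\setminus\Om$ be thick with constants $c_0,\rho_0$. Let $0<\beta\leq1$, $\varepsilon>0$ and $\delta:=\max\{d,\varepsilon\}$. Then every $\psi\in W^{1,2}_0(\Om)$ satisfies
$$
\int_\Om\psi^2\delta^{-2-\beta}\dx\leq\frac{c_1}\beta\int_\Om|D\psi|^2\delta^{-\beta}\dx,
$$
where $c_1$ depends only on $n,c_0$ and $\diam(\Om)/\rho_0$.
\end{lemma}

\begin{proof}
By density we may take $\psi\in C_0^\infty(\Om)$. Let $B=B_{2\rho}(y)$ with $y\in\partial\Om$ and $\rho<\rho_0$, and let $\mu$ be the mean of $\psi$ on $B$. Choose a cut-off function $\eta\in C_0^\infty(B)$ with $0\leq\eta\leq1$, $\eta=1$ near $\overline{B_\rho(y)}$ and $|D\eta|\leq2/\rho$. If $\mu\neq0$, then $\eta|1-\psi/\mu|$ equals $1$ near $\overline{B_\rho(y)}\setminus\Om$, so its mollifications are admissible for the capacity of that set. Thickness and Poincar\'e's inequality give
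$$
\mu^2\rho^{n-2}\leq c\int_B|D(\eta(\psi-\mu))|^2\dx\leq c\int_B|D\psi|^2\dx,
$$
which is trivially true also for $\mu=0$. Using Poincar\'e's inequality again, we obtain Maz'ya's inequality $\int_B\psi^2\dx\leq c\rho^2\int_B|D\psi|^2\dx$, with $c=c(n,c_0)$.

Let $y$ run through a maximal $\rho$-separated subset of $\partial\Om$. The balls $B_{2\rho}(y)$ cover $\{d<\rho\}$, lie in $\{d<2\rho\}$, and overlap at most $5^n$ times. With $\Theta:=2+\diam(\Om)/\rho_0$, it follows that
\begin{equation}\label{layer}
\int_{\{d<\rho\}}\psi^2\dx\leq c\rho^2\int_{\{d<\Theta\rho\}}|D\psi|^2\dx .
\end{equation}
For $\rho\geq\rho_0$ we have $\Theta\rho>\diam(\Om)$, and \eqref{layer} holds with $c=\Theta^2$ by Poincar\'e's inequality in $W^{1,2}_0(\Om)$. Multiply \eqref{layer} by $\rho^{-3-\beta}$ and integrate over $\varepsilon<\rho<\infty$. By Fubini's theorem,
$$
\frac1{2+\beta}\int_\Om\psi^2\delta^{-2-\beta}\dx
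\leq\frac c\beta\int_\Om|D\psi|^2\max\{d/\Theta,\varepsilon\}^{-\beta}\dx
\leq\frac{c\,\Theta}\beta\int_\Om|D\psi|^2\delta^{-\beta}\dx ,
$$
which proves the lemma.
\end{proof}

\section{Higher integrability and a comparison estimate}\label{sec_higher}

We first treat the heat equation.

\begin{lemma}\label{lem_heat}
Let $\R^n\setminus\Om$ be thick, and set $\beta:=1/(4c_1)$ and $p:=2+\beta$. If $f$ and $F$ are bounded, the solution $v$ of \eqref{heat} satisfies
$$
\|Dv\|_p\leq c_2\big(\|f\|_{p_*}+\|F\|_p\big),\qquad c_2=c_2(n,c_1).
$$
\end{lemma}

\begin{proof}
The map $(f,F)\mapsto Dv$ is continuous in $L^2$. By approximation and Fatou's lemma we may therefore assume that $f$ and $F$ are smooth with compact support in $\Om_T$. Then $f+\dive F$ is bounded, and so is $v$.

\medskip
\noindent{\it Step 1 - Estimate of $v/d$.}
Fix $\varepsilon>0$, put $\delta:=\max\{d,\varepsilon\}$ and $g:=|v|/\delta$, and consider the finite quantities
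$$
X:=\int_{\Om_T}g^p\dx\dt,\quad
Y:=\int_{\Om_T}g^\beta|Dv|^2\dx\dt,\quad
Z:=\sup_t\frac1p\int_\Om|v|^p\delta^{-\beta}\dx
$$
and $W:=\max\{Y,Z\}$. Test \eqref{heat} with $\varphi:=|v|^\beta v\,\delta^{-\beta}$. We have
$$
D\varphi=(1+\beta)g^\beta Dv-\beta g^\beta\,\frac v\delta\,D\delta,\qquad|D\delta|\leq1,
$$
and $\int_{\Om_T}g^{1+\beta}|Dv|\dx\dt\leq\sqrt{XY}$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{tested}
W\leq\beta\sqrt{XY}+\int_{\Om_T}\big(|f||\varphi|+|F||D\varphi|\big)\dx\dt .
\end{equation}
Apply Lemma~\ref{lem_hardy} to $\psi=|v|^{p/2}$ on each time slice. Since $p\leq3$, this gives
\begin{equation}\label{absorb}
X\leq\frac{9c_1}{4\beta}\,Y,\qquad\text{and so}\qquad
\beta\sqrt{XY}\leq\frac32\sqrt{c_1\beta}\;Y\leq\frac34\,W .
\end{equation}
The first term on the right of \eqref{tested} can thus be absorbed.

For the second term, put $w:=|v|^{p/2}\delta^{-\beta/2}$ and $G:=g^{\beta/2}|Dv|+g^{p/2}$. Then
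$$
|\varphi|=g^{\beta/2}w,\qquad|D\varphi|\leq2g^{\beta/2}G,\qquad|Dw|\leq2G .
$$
As $X\leq cW$ by \eqref{absorb}, we have $\|G\|_2^2\leq cW$ and $\En(w)\leq pZ+4\|G\|_2^2\leq cW$. With \eqref{sobolev}, this yields
$$
\|G\|_2+\|w\|_{2N/n}\leq cW^{\frac12},\qquad
\|g^{\beta/2}\|_{2p/\beta}=X^{\frac12-\frac1p}\leq cW^{\frac12-\frac1p}.
$$
We now use H\"older's inequality in \eqref{tested}, with
$$
\frac1{p_*}+\frac\beta{2p}+\frac n{2N}=1
\qquad\text{and}\qquad
\frac1p+\frac\beta{2p}+\frac12=1,
$$
and find $W\leq c(\|f\|_{p_*}+\|F\|_p)W^{1-1/p}$. This bounds $W$, and hence $X$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$, we get by monotone convergence
\begin{equation}\label{v_over_d}
\|v/d\|_p\leq c\big(\|f\|_{p_*}+\|F\|_p\big).
\end{equation}

\medskip
\noindent{\it Step 2 - Estimate of $Dv$.}
Let $h:=\Gamma*(f+\dive F)$, which vanishes for $t\leq-T$, and extend $v$ by zero to these times. Then $v-h$ solves the homogeneous heat equation in $\Om\times(-\infty,0)$, and is therefore smooth there. Fix $(x,t)\in\Om_T$ and let $r:=d(x)/2$. Formula \eqref{mean} for $H=D(v-h)$ and an integration by parts give
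$$
Dv=Dh-K_r*Dh+(DK_r)*v\qquad\text{at the point }(x,t).
$$
Every $(y,s)\in\qq_r(x,t)$ satisfies $r\leq d(y)\leq3r$. So, with $U:=|Dh|+|v|/d$, Jensen's inequality yields
$$
|Dv(x,t)|^p\leq c\,|Dh(x,t)|^p+c\int_{\qq_r(x,t)}\frac{U(y,s)^p}{d(y)^N}\dd y\dd s .
$$
Integrate this over $(x,t)\in\Om_T$. The points $(x,t)$ whose cylinder contains a given $(y,s)$ lie in $B_{d(y)}(y)\times(s,s+d(y)^2)$, a set of measure $|B_1|\,d(y)^N$. Fubini's theorem thus gives $\|Dv\|_p\leq c\|U\|_p$, and we conclude by \eqref{potential} and \eqref{v_over_d}.
\end{proof}

Meyers's argument transfers the estimate to the nonlinear problem.

\begin{thm}\label{thm_higher}
Assume \eqref{structure}, and let $\R^n\setminus\Om$ be thick. There are $p>2$ and $c$, depending only on $n,\nu,L,c_1$, such that for every bounded $f$ the solution of \eqref{problem} satisfies
$$
\|Du\|_p\leq c\,\|f\|_{p_*}.
$$
\end{thm}

\begin{proof}
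Let $\Lambda:=L^2/\nu$ and $\kappa:=(1-\nu^2/L^2)^{1/2}<1$. Since $a(x,t,0)=0$, conditions \eqref{structure} give
$$
|\Lambda^{-1}a(x,t,z)-z|^2\leq\Big(\frac{L^2}{\Lambda^2}-\frac{2\nu}\Lambda+1\Big)|z|^2=\kappa^2|z|^2 .
$$
Passing from $u$ to $u(x,t/\Lambda)$ divides $a$ and $f$ by $\Lambda$ and replaces $T$ by $\Lambda T$. As no constant depends on $T$, we may assume that $|a(x,t,z)-z|\leq\kappa|z|$. The matrix field
$$
A:=\frac{(a(x,t,Du)-Du)\otimes Du}{|Du|^2}\qquad(A:=0\text{ where }Du=0)
$$
then has operator norm at most $\kappa$ at each point, and $u$ solves \eqref{heat} with $F=A\,Du$.

Write the gradient of the solution of \eqref{heat} as $Dv=Rf+PF$, with $R$ and $P$ linear. In this notation,
\begin{equation}\label{fixed}
(I-PA)Du=Rf .
\end{equation}
Testing \eqref{heat} with $v$ gives $\|PF\|_2\leq\|F\|_2$, and \eqref{energy} gives $\|Rf\|_2\leq c\|f\|_{2_*}$. Lemma~\ref{lem_heat} provides the corresponding bounds at the exponent $2+\beta$, with constant $c_2$. Complexification at most doubles these norms, and preserves the $L^2$ norm of $P$. For $0<\theta<1$, the Riesz--Thorin theorem for $\mathbb C^n$-valued functions \cite[Theorems 1.1.1 and 5.1.2]{BL76} therefore yields
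$$
\|PF\|_p\leq(2c_2)^\theta\|F\|_p,\qquad\|Rf\|_p\leq c\|f\|_{p_*},
\qquad\text{where}\quad\frac1p=\frac{1-\theta}2+\frac\theta{2+\beta}.
$$
Fix $\theta>0$ so small that $\kappa_1:=(2c_2)^\theta\kappa<1$. Then $PA$ has norm at most $\kappa_1$ both on $L^2$ and on $L^p$. Because $Du\in L^2$, identity \eqref{fixed} gives $Du=\sum_{k\geq0}(PA)^kRf$ in $L^2$. The series converges in $L^p$ too, and $\|Du\|_p\leq(1-\kappa_1)^{-1}\|Rf\|_p\leq c\|f\|_{p_*}$.
\end{proof}

The last ingredient is \eqref{low}, which holds in every bounded open set.

\begin{lemma}\label{lem_comparison}
Let $u_1,u_2$ solve \eqref{problem} with bounded data $f_1,f_2$, and set $M:=\|f_1-f_2\|_1$. Then, for all $s>0$ and with $c=c(n,\nu)$,
$$
(u_1-u_2)^*(s)\leq cMs^{\frac2N-1},\qquad(Du_1-Du_2)^*(s)\leq cMs^{\frac1N-1}.
$$
\end{lemma}

\begin{proof}
We may assume $M>0$. Let $w:=u_1-u_2$ and $w_k:=\max\{-k,\min\{w,k\}\}$ for $k>0$. Test the difference of the two equations with $w_k$. The primitive of the truncation is at least half its square, so \eqref{structure} gives
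$$
\frac12\int_\Om w_k(x,\tau)^2\dx+\nu\int_{-T}^\tau\!\int_\Om|Dw_k|^2\dx\dt\leq kM
$$
for all $\tau$. By \eqref{sobolev}, $\|w_k\|_{2N/n}^2+\|Dw_k\|_2^2\leq c_3kM$ with $c_3=c_3(n,\nu)$. Since $Dw=Dw_k$ a.e.\ on $\{|w|<k\}$, Chebyshev's inequality yields
$$
|\{|w|\geq k\}|\leq\Big(\frac{c_3M}k\Big)^{\frac Nn},\qquad
|\{|Dw|>\lambda\}|\leq\Big(\frac{c_3M}k\Big)^{\frac Nn}+\frac{c_3kM}{\lambda^2}.
$$
For $k=c_3Ms^{2/N-1}$ and $\lambda=c_3Ms^{1/N-1}$ the right-hand sides equal $s$ and $2s$. Hence $w^*(s)\leq k$ and $(Dw)^*(2s)\leq\lambda$.
\end{proof}

\section{Proofs of the theorems}\label{sec_proofs}

\subsection{Estimate of $Du$}

\begin{proof}[Proof of Theorem~\ref{thm_du}]
If $\gamma<2_*$, take $p=2$ and use \eqref{energy}. If $\gamma=2_*$, take $p>2$ from Theorem~\ref{thm_higher}; this is the only use of thickness. In either case $m:=p_*>\gamma$, and by \eqref{rearr} the solution $u_g$ of \eqref{problem} with a bounded datum $g$ satisfies
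\begin{equation}\label{upper}
(Du_g)^*(s)\leq c\,s^{\frac1N-\frac1m}\|g\|_m\qquad\text{for all }s>0.
\end{equation}

\medskip
\noindent{\it Step 1 - Splitting the datum.}
Suppose first that $f$ is bounded. Fix $j\in\Z$, and let $g$ be equal to $f$ where $|f|\leq f^*(2^j)$ and to zero elsewhere. Then $|\{f\neq g\}|\leq2^j$ and $g^*\leq\min\{f^*,f^*(2^j)\}$, so that
\begin{align*}
\|f-g\|_1&\leq\int_0^{2^j}f^*(s)\dd s\leq\sum_{i<j}2^if^*(2^i),\\
\|g\|_m&\leq\Big(2\sum_{i\geq j}2^if^*(2^i)^m\Big)^{\frac1m}\leq2\sum_{i\geq j}2^{i/m}f^*(2^i).
\end{align*}
Write $Du=(Du-Du_g)+Du_g$. By \eqref{rearr}, Lemma~\ref{lem_comparison} and \eqref{upper},
\begin{equation}\label{split}
2^{-j/N}(Du)^*(2^{j+1})\leq c\sum_{i<j}2^{i-j}f^*(2^i)+c\sum_{i\geq j}2^{(i-j)/m}f^*(2^i).
\end{equation}

\medskip
\noindent{\it Step 2 - Summation over the levels.}
Let $\vartheta:=\min\{1-1/\gamma,\,1/\gamma-1/m\}$, which is positive. Multiplying \eqref{split} by $2^{j/\gamma}$, we get
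$$
2^{j\left(\frac1\gamma-\frac1N\right)}(Du)^*(2^{j+1})\leq c\sum_{i\in\Z}2^{-\vartheta|i-j|}\,2^{i/\gamma}f^*(2^i).
$$
Convolution with $(2^{-\vartheta|i|})_{i\in\Z}$ is bounded on $\ell^q$. For $1\leq q\leq\infty$ this is the triangle inequality, and for $q<1$ it follows from the subadditivity of $s\mapsto s^q$. In view of \eqref{dyadic}, we have proved \eqref{est_du} for bounded $f$.

\medskip
\noindent{\it Step 3 - Passage to the limit.}
Given $f\in L(\gamma,q)(\Om_T)\subset L^1(\Om_T)$, let $f_k:=\max\{-k,\min\{f,k\}\}$, and let $u_k$ be the corresponding solutions. Integrating the bounds of Lemma~\ref{lem_comparison} over $0<s<|\Om_T|$ shows that $(u_k)$ is a Cauchy sequence in $L^1(-T,0;W^{1,1}_0(\Om))$. Its limit is, by definition, the solution $u$. Along a subsequence, $u_k\to u$ and $Du_k\to Du$ a.e. Since $|f_k|\leq|f|$, estimate \eqref{est_du} follows by lower semicontinuity.
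\end{proof}

\begin{rem}
When $\R^n\setminus\Om$ is thick, the proof covers every $1<\gamma<p_*$, with $p>2$ as in Theorem~\ref{thm_higher}. A range of this kind, slightly beyond the duality exponent, is also reached in \cite{Ngu23}.
\end{rem}

\subsection{Estimate of $u$}

\begin{proof}[Proof of Theorem~\ref{thm_u}]
Choose $m$ with $\max\{\gamma,2_*\}<m<N/2$, and put
$$
\sigma:=\frac{Nm}{N-2m},\qquad\ell:=\frac{n\sigma}N,
\qquad\text{so that}\qquad\ell>2,\quad\frac1m+\frac{\ell-1}\sigma=1 .
$$
Let $g$ be bounded, and test the equation for $u_g$ with $|u_g|^{\ell-2}u_g$. By \eqref{sobolev} and H\"older's inequality,
$$
\|u_g\|_\sigma^\ell=\big\||u_g|^{\ell/2}\big\|_{2N/n}^2
\leq c\,\En\big(|u_g|^{\ell/2}\big)\leq c\,\|g\|_m\|u_g\|_\sigma^{\ell-1}.
$$
Hence $u_g^*(s)\leq c\,s^{2/N-1/m}\|g\|_m$. We repeat Step~1 above with this bound in place of \eqref{upper}, and with the first estimate of Lemma~\ref{lem_comparison} in place of the second. The result is \eqref{split} with $2^{-2j/N}u^*(2^{j+1})$ on the left-hand side. Steps~2 and~3, with $2/N$ in place of $1/N$, complete the proof.
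\end{proof}

\end{document}
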